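\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{etoolbox}
\patchcmd{\section}{\normalfont\scshape\centering}{\normalfont\bfseries}{}{}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\N}{{\rm N}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\begin{document}

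\title[Maximal complex multiplication and the different]{$K3$ surfaces with maximal complex multiplication and the relative different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a CM field of degree $2n \leqslant 20$, and let $\fd$ be its different over the maximal totally real subfield. When is there a $K3$ surface with complex multiplication by $O_E$? We give a short proof that this happens exactly when the group $O_E/\fd$ can be generated by $22-2n$ elements, and that there are then infinitely many such surfaces in one isogeny class.

\medskip
This simplifies, corrects and completes the existence theorem of Bayer-Fluckiger. As stated in her 2024 preprint, that theorem fails for some fields of degree $12$ and $14$. We prove its conclusion for every field for which it is true.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ is a CM field of degree $2n \leqslant 20$, with ring of integers $O_E$ and maximal totally real subfield $F$. A complex projective $K3$ surface $X$ has {\it complex multiplication by $O_E$} (CM by $O_E$, or {\it maximal} CM by $E$) if its transcendental lattice $T_X$ has rank $2n$ and ${\rm End}_{\rm Hdg}(T_X) \simeq O_E$. Taelman showed that every such $E$ is the algebra of {\it rational} Hodge endomorphisms of some $T_X$ of rank $2n$ (\cite{T}, Theorem 3). The integral problem goes back to Valloni \cite{V21}:

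\medskip
{\bf Question.} Which rings $O_E$ occur?

\medskip
Valloni found infinitely many surfaces whenever $2n \leqslant 10$ (\cite{V21}, Proposition 6.11). The main existence theorem of Bayer-Fluckiger (\cite{B}, Theorem 8.2) asserts the same under a bound on the residual degrees of the ramified primes. She deduces it for all fields of degree $\leqslant 14$ (\cite{B}, Theorem 2) and for cyclotomic fields (\cite{B}, Theorem 3).\footnote{All references to \cite{B} are to the arXiv text of August 2024. Its statements have not been compared here with those of the journal version.}

\medskip
Our purpose is to give a simpler proof. However, {\it Theorems 2 and 8.2 of \cite{B} are false as stated}: the field $\Q(\zeta_{13} + \zeta_{13}^{-1}, \sqrt{-1})$, of degree $12$, satisfies the hypotheses of both, and no $K3$ surface has CM by its ring of integers (see Example \ref{counterexample}). We therefore prove a necessary and sufficient condition, which covers every case in which their conclusion holds. Let $\fd$ be the different of $E/F$.

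\medskip
\noindent
{\bf Theorem 1.} {\it A $K3$ surface with CM by $O_E$ exists if and only if the abelian group $O_E/\fd$ can be generated by $22-2n$ elements. In that case, some isogeny class contains infinitely many non-isomorphic such surfaces.}

\medskip
In small degree, the only possible obstruction is at the prime $2$ (see Corollary \ref{14}):

\medskip
\noindent
{\bf Theorem 2.} {\it Suppose that $2n \leqslant 14$. There are infinitely many non-isomorphic $K3$ surfaces with CM by $O_E$, unless $O_E/(\fd + 2O_E)$ has dimension $> 22-2n$ over ${\bf F}_2$, in which case there are none. The exception does not occur if $2n \leqslant 10$, or if $E/F$ is unramified above $2$.}

\medskip
The cyclotomic result of \cite{B} needs no change (see Corollary \ref{cyclotomic}):

\medskip
\noindent
{\bf Theorem 3.} {\it Every cyclotomic field of degree between $2$ and $20$ is the field of maximal CM of infinitely many non-isomorphic $K3$ surfaces.}

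\medskip
As in \cite{T}, \cite{V21} and \cite{B}, the surfaces come from trace forms $\Tr_{E/\Q}(\alpha x \overline y)$ and the surjectivity of the period map. The proof in \cite{B} first classifies the discriminant ideals of these forms, using Hilbert symbols over $F$ and a congruence for the different. It then distinguishes cases according to ramification and to $n$ modulo $4$, and applies Nikulin's existence theorem for primitive embeddings.

\medskip
None of this is used here. We take the lattice $O_E$ itself, and choose $\alpha$ by Dirichlet's theorem so that $\alpha D_F$ is a prime $\fq$ of degree one, $D_F$ being the different of $F$. This lattice is even, with discriminant group $O_E/\fq\fd$, and a dimension count modulo each prime embeds it in the $K3$ lattice. Two situations need one more step. If $O_E/\fd$ requires exactly $22-2n$ generators, a case outside the criterion of \cite{B}, we average a Gauss sum. If $2n = 20$, we use Hilbert reciprocity over $\Q$. The passage from one surface to infinitely many, by twisting at a split prime, is taken from \cite{B}.

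\medskip
The last section gives short proofs of the two other theorems in the introduction of \cite{B}, on finiteness and on the fields $\Q(\zeta_p)$. No result of \cite{B} is used in any proof.

\section{Lattices and primitive embeddings}\label{lattice section}

A lattice $L$ over $\Z$ or $\Z_p$ is {\it even} if $Q(x) = \frac12 (x,x)$ takes integral values. We write $L^{\sharp}$ for its dual, and $L_p = L \otimes \Z_p$. Over any ring, $U$ denotes the hyperbolic plane $Q(x,y) = xy$.

\medskip
Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$; it is unique up to isometry (\cite{S}, Chapter V). An even unimodular $\Z_p$-lattice is determined by its rank and determinant, hence $\Lambda_p \simeq U^{11}$ for all $p$.

\begin{notation}
Set $r = 22-2n$ and $k = 2n-11$, so that $2n = 2k + r$. If $M$ is an even $\Z_p$-lattice, let $\ell(M)$ be the minimal number of generators of $M^{\sharp}/M$. This is also the dimension of the radical of the bilinear form on $M/pM$. Set
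$$g(M) = \sum_{x \in M/pM} e^{2 \pi i Q(x)/p}.$$
\end{notation}

\begin{defn}
An even $\Z_p$-lattice $M$ of rank $2n$ is {\it admissible} if $k < 0$, or if the quadratic space $(M/pM, Q)$ contains $U^k$.
\end{defn}

The next proposition is a variant of Nikulin's criterion (\cite{N}, Theorem 1.12.2). It is proved by the classical local-global argument for representations by a genus (cf. \cite{OM}, \S 102).

\begin{prop}\label{embedding}
Let $T$ be an even lattice of signature $(2,2n-2)$. If $T_p$ is admissible for all $p$, then $T$ embeds primitively into $\Lambda$.
\end{prop}

\begin{proof}
Set $j = \max(k,0)$. By Hensel's lemma, $T_p = U^j \oplus K$ with $K$ of rank $m = 2n-2j$. In a basis of $K$, write $Q(x) = x^t B x$ with $B$ an integral matrix. Then $x \mapsto (x,Bx)$ embeds $K$ primitively into $U^m$. Since $j + m \leqslant 11$, we obtain a primitive embedding $f_p : T_p \to \Lambda_p$.

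The signature gives an embedding over $\R$. By the Hasse--Minkowski theorem (\cite{OM}, 66:3), we may thus assume that $T \subset \Lambda \otimes \Q$. For almost all $p$, the lattice $T_p$ is unimodular and contained in $\Lambda_p$, hence primitive in it. For each remaining $p$, Witt's theorem gives an isometry $h_p$ of $\Lambda \otimes \Q_p$ such that $h_p \circ f_p$ is the inclusion of $T_p$. Replace $\Lambda_p$ by $h_p(\Lambda_p)$ at these primes. The resulting lattice is even and unimodular of signature $(3,19)$, and it contains $T$ primitively.
\end{proof}

\begin{lemma}\label{count}
Let $M$ be an even $\Z_p$-lattice of rank $2n$ with $\ell(M) \leqslant r$. If $M$ is not admissible, then $\ell(M) = r$ and $g(M)$ is a negative real number.
\end{lemma}

\begin{proof}
Write $M/pM = U^w \oplus W$ with $w$ maximal; then $w \leqslant k-1$. A zero of $Q$ in $W$ lies in the radical, since otherwise it would lie in a hyperbolic plane of $W$. Hence these zeros form a subspace $Z$, of dimension $\leqslant \ell(M)$. A complement $A$ of $Z$ in $W$ is anisotropic, so $\dim A \leqslant 2$. Therefore
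$$2k + r = 2w + \dim A + \dim Z \leqslant 2(k-1) + 2 + r,$$
and all our inequalities are equalities. In particular $\ell(M) = r$, and $A$ is the norm form of ${\bf F}_{p^2}$. The Gauss sums of $U$, $A$ and $Z$ are $p$, $-p$ and $p^r$, and so $g(M) = -p^{k+r}$.
\end{proof}

\section{$O_E$-lattices and the relative different}\label{ideal section}

From now on, $E$ is a subfield of $\C$. For a fractional ideal $I$ of $E$ and $\alpha \in F^{\times}$, let $(I,\alpha)$ be the group $I$ with the form
$$(x,y) = \Tr_{E/\Q}(\alpha x \overline y), \qquad Q(x) = \Tr_{F/\Q}(\alpha x \overline x).$$
We say that $\alpha$ is {\it of $K3$ type} if it is positive at the inclusion $F \subset \R$ and negative at the other real places. The signature is then $(2,2n-2)$.

\medskip
The following parity criterion is known; see Brandhorst and Hofmann (\cite{BH}, \S 6), and Ito \cite{I} for the dyadic argument. We include a proof.

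\begin{prop}\label{even}
Let $T = (I,\alpha)$ and $\fb = \alpha \N_{E/F}(I) D_F$. Then $T$ is an even lattice if and only if $\fb \subset O_F$. In this case, $T^{\sharp}/T \simeq O_E/\fb\fd$.
\end{prop}

\begin{proof}
The different of $E$ is $D_F \fd$, so $T^{\sharp} = (\alpha \overline I D_F \fd)^{-1} = (\fb\fd)^{-1} I$. This gives the last assertion. If $\fb \subset O_F$, then $\alpha x \overline x \in D_F^{-1}$ for all $x \in I$, and $T$ is even.

Suppose that $T$ is even and that $\fb$ is not integral. As $\fb\fd$ is integral, every prime $\fp$ in the denominator of $\fb$ ramifies, say $\fp O_E = P^2$. Replacing $I$ by $PI$ keeps $T$ even and multiplies $\fb$ by $\fp$. We may therefore assume that the denominator is exactly one prime $\fp$. Take $x \in I \setminus PI$ and set $\gamma = \alpha x \overline x$. Then $\gamma \fp \subset D_F^{-1}$ and $\gamma \notin D_F^{-1}$, so $c \mapsto \Tr_{F/\Q}(\gamma c)$ induces a non-zero homomorphism $O_F/\fp \to \Q/\Z$. It vanishes on squares, because $\Tr_{F/\Q}(\gamma c^2) = Q(cx)$. This is impossible, since every element of a finite field is a sum of two squares.
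\end{proof}

\begin{notation}
Set $\ell_p = \dim_{{\bf F}_p} O_E/(\fd + pO_E)$. Thus $O_E/\fd$ can be generated by $r$ elements if and only if $\ell_p \leqslant r$ for all $p$.

If $\beta$ generates the $O_F \otimes \Z_p$-module $D_F^{-1} \otimes \Z_p$, let $M(\beta)$ be $O_E \otimes \Z_p$ with the form $Q(x) = \Tr_{F/\Q}(\beta x \overline x)$. By the computation above, it is even and $\ell(M(\beta)) = \ell_p$.
\end{notation}

\begin{lemma}\label{local}
If $\ell_p \leqslant r$, then $M(\beta)$ is admissible for some generator $\beta$.
\end{lemma}

\begin{proof}
If $\ell_p < r$, any $\beta$ will do, by Lemma \ref{count}. Suppose that $\ell_p = r$. Since $r > 0$, some prime $\fp$ of $F$ above $p$ ramifies, say $\fp O_E = P^2$. Fix $\beta$. By Lemma \ref{count}, it suffices to prove that
$$\sum_{u \in (O_F/pO_F)^{\times}} g(M(u\beta)) = \sum_{u \in (O_F/pO_F)^{\times}} \ \sum_{x \in O_E/pO_E} \chi(u x \overline x)$$
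is zero, where $\chi(y) = e^{2\pi i \Tr_{F/\Q}(\beta y)/p}$. As $\beta$ generates the inverse different, $\chi$ is non-trivial on every non-zero ideal of $O_F/pO_F$.

The double sum is a product over the primes of $F$ above $p$. Let $e$ be the ramification index of $\fp$ over $p$, and $N = |O_F/\fp|$. For $j = 0,1$, orthogonality of characters gives
$$\sum_{u \in \fp^j/\fp^e} \ \sum_{x \in O_E/P^{2e}} \chi(u x \overline x) = N^{e-j} \cdot \#\{x : x \overline x \in \fp^{e-j}\} = N^{e-j} \, |P^{e-j}/P^{2e}| = N^{2e}.$$
The factor at $\fp$ is the difference of these two sums, hence it vanishes.
\end{proof}

Let $\Sigma$ be the set consisting of $2$ and of the prime numbers that ramify in $E$.

\begin{lemma}\label{global}
For each $p \in \Sigma$, let $\beta_p$ be a generator of $D_F^{-1} \otimes \Z_p$. There exists $\alpha \in F^{\times}$ of $K3$ type such that

\smallskip
{\rm (i)} $\fq = \alpha D_F$ is a prime ideal whose norm is a prime number $q \notin \Sigma$;

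\smallskip
{\rm (ii)} $(O_E,\alpha)_p \simeq M(\beta_p)$ for all $p \in \Sigma$.
\end{lemma}

\begin{proof}
Set $m = 4 \prod_{p \in \Sigma} p$. By weak approximation, there is $\alpha_0$ of $K3$ type with $\alpha_0/\beta_p \in 1 + m(O_F \otimes \Z_p)$ for all $p \in \Sigma$. The ideal $\alpha_0 D_F$ is prime to $m$. By Dirichlet's theorem, every narrow ray class modulo $m$ contains infinitely many prime ideals of degree one (\cite{Ne}, Chapter VII, \S 13). Hence there is a totally positive $\lambda \equiv 1 \pmod m$ such that $\alpha = \lambda \alpha_0$ satisfies (i). For $p \in \Sigma$, the element $\alpha/\beta_p$ is congruent to $1$ modulo $4p$. It is thus the square of a unit of $O_F \otimes \Z_p$, and multiplication by this unit gives (ii).
\end{proof}

\section{$O_E$-lattices and $K3$ surfaces}\label{K3 section}

We recall the standard dictionary between these lattices and $K3$ surfaces (cf. \cite{T}, \cite{V21}, \cite{B}). It uses Zarhin's theorem that ${\rm End}_{\rm Hdg}(T_X \otimes \Q)$ is a totally real or CM field, on which the adjoint involution is complex conjugation (\cite{Z}; \cite{H}, Chapter 3).

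\medskip
Write $E \otimes \C = \bigoplus_{\tau : E \to \C} \C_{\tau}$, and let $\omega$ be the idempotent belonging to the inclusion $E \subset \C$. If $\alpha$ is of $K3$ type, we give $(I,\alpha)$ the Hodge structure whose $(2,0)$-part is $\C\omega$. Let $S_X$ denote the Picard lattice of $X$. Two $K3$ surfaces are {\it isogenous} if their groups $H^2(-,\Q)$ are Hodge isometric. By Witt's theorem, it suffices that their rational transcendental lattices be Hodge isometric.

\begin{prop}\label{dictionary}
{\rm (i)} If $X$ has CM by $O_E$, then $T_X$ is an even lattice of the form $(I,\alpha)$, and $H^{2,0}(X)$ is one of the lines $\C_{\tau}$. The group $T_X^{\sharp}/T_X$ can be generated by $r$ elements.

\smallskip
{\rm (ii)} Let $\alpha$ be of $K3$ type, and suppose that $T = (I,\alpha)$ embeds primitively into $\Lambda$. Then there is a projective $K3$ surface $X$ with CM by $O_E$ such that $T_X$ is Hodge isometric to $T$.
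\end{prop}

\begin{proof}
(i) The $O_E$-module $T_X$ is torsion free of rank one, so we identify it with a fractional ideal $I$. Define $\alpha \in E$ by $(x,1) = \Tr_{E/\Q}(\alpha x)$. Zarhin's theorem gives $(x,y) = \Tr_{E/\Q}(\alpha x \overline y)$, and symmetry gives $\alpha \in F$. The line $H^{2,0}(X)$ is stable under $E$, so it is one of the $\C_{\tau}$. Since $H^2(X,\Z)$ is unimodular, $T_X^{\sharp}/T_X \simeq S_X^{\sharp}/S_X$, and $S_X$ has rank $r$.

(ii) We have $(\omega,\omega) = 0$ and $(\omega,\overline \omega) = \alpha > 0$. By the surjectivity of the period map (\cite{H}, Chapter 7), $\omega$ is the period of a marked $K3$ surface $X$. As $(x,\omega) = \alpha \overline x$ for $x \in E$, no non-zero vector of $T \otimes \Q$ is orthogonal to $\omega$. Hence $S_X = T^{\perp}$ and $T_X = T$. The signature of $S_X$ is $(1,r-1)$, so $X$ is projective. The field ${\rm End}_{\rm Hdg}(T \otimes \Q)$ contains $E$ and acts on a space of dimension $2n$, so it equals $E$. The elements of $E$ preserving $I$ are those of $O_E$.
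\end{proof}

\section{Existence of $K3$ surfaces with maximal complex multiplication}\label{CM section}

We can now prove Theorem 1.

\begin{theo}\label{main}
The following are equivalent:

\smallskip
{\rm (a)} There is a $K3$ surface with CM by $O_E$.

\smallskip
{\rm (b)} The group $O_E/\fd$ can be generated by $22-2n$ elements.

\smallskip
{\rm (c)} Some isogeny class contains infinitely many non-isomorphic $K3$ surfaces with CM by $O_E$.
\end{theo}

\begin{proof}
Clearly (c) implies (a). If $X$ has CM by $O_E$, then Propositions \ref{dictionary} (i) and \ref{even} show that $O_E/\fd$ is a quotient of $T_X^{\sharp}/T_X$, which has $r$ generators. Hence (a) implies (b).

\medskip
Assume (b). We first construct an even lattice $T = (I,\alpha)$, with $\alpha$ of $K3$ type, all of whose completions are admissible. Choose $\beta_p$ for $p \in \Sigma$ by Lemma \ref{local}, then $\alpha$ by Lemma \ref{global}, and set $L = (O_E,\alpha)$. By Proposition \ref{even}, the lattice $L$ is even and $L^{\sharp}/L \simeq O_E/\fq\fd$. Thus $L_p$ is admissible for $p \in \Sigma$, it is unimodular for $p \notin \Sigma \cup \{q\}$, and $\ell(L_q) \leqslant 2$.

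\medskip
{\it If $2n \leqslant 18$}, then $r > 2$, and by Lemma \ref{count} we can take $T = L$.

\medskip
{\it Suppose that $2n = 20$.} We arrange for $\fq$ to split in $E$. For a quadratic space $V$ of even dimension over $\Q_v$, let $d(V)$ be its signed discriminant and $c_v(V) = \pm 1$ the class of its Clifford algebra. In terms of Hilbert symbols, we have (\cite{L}, Chapter V)
$$c_v(\langle a,-ad \rangle) = (a,d)_v, \qquad c_v(V \oplus W) = c_v(V)\, c_v(W)\, (d(V),d(W))_v.$$
In particular, $c_v = 1$ for a unimodular lattice at an odd prime, and for a real form of signature $(2,18)$.

Set $\Delta = |O_E/\fd|$, so that $\det L = q^2 \Delta$. For $p \in \Sigma$, admissibility gives
$$M(\beta_p) \otimes \Q_p \simeq U^9 \oplus \langle a_p, -a_p \Delta \rangle$$
for some $a_p \in \Q_p^{\times}$. Hilbert reciprocity now yields
$$c_q(L) = \prod_{p \in \Sigma} (a_p,\Delta)_p.$$
If this product is $-1$, then $\Delta$ is not a square, so it has odd valuation at some $p \in \Sigma$. Pick $u \in \Z_p^{\times}$ with $(u,\Delta)_p = -1$. Replacing $\beta_p$ by $u\beta_p$ preserves admissibility and replaces $a_p$ by $ua_p$. After choosing $\alpha$ anew, we may therefore assume that $c_q(L) = 1$.

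The lattice $L_q$ is the orthogonal sum of its component at $\fq$ and of a unimodular lattice. If $\fq$ were inert, this component would be $\langle \alpha, -\alpha d \rangle$, with $\alpha \in F_{\fq} = \Q_q$ of valuation $1$ and $d$ a non-square unit. We would get $c_q(L) = (\alpha,d)_q = -1$. Hence $\fq$ splits, say $\fq O_E = J \overline J$. Take $T = (J^{-1},\alpha)$. By Proposition \ref{even}, it is even and unimodular outside $\Sigma$, and $T_p = L_p$ for $p \in \Sigma$. All its completions are admissible.

\medskip
{\it In both cases}, choose a prime number $l \nmid \det T$ that splits completely in $E$, and a prime $P$ of $E$ above $l$. The $n$ primes of $F$ above $l$ decompose $T_l$ into $n$ unimodular isotropic planes, so $T_l \simeq U^n$. For $j \geqslant 0$, the sublattice $T^{(j)} = (P^j I,\alpha)$ agrees with $T$ away from $l$, and at $l$ it differs in only one of these planes. Since $n-1 \geqslant k$, all completions of $T^{(j)}$ are admissible.

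By Propositions \ref{embedding} and \ref{dictionary} (ii), each $T^{(j)}$ is the transcendental lattice of a $K3$ surface with CM by $O_E$. These surfaces are pairwise non-isomorphic, because $\det T^{(j)} = l^{2j} \det T$. They are isogenous, because the rational Hodge structure $T^{(j)} \otimes \Q$ and its form do not depend on $j$. This proves (c).
\end{proof}

The theorem has the following consequences. For odd $p$, let $f(p)$ be the sum of the residual degrees of the primes of $F$ above $p$ that ramify in $E$. Ramification in $E/F$ is tame above $p$, so $\ell_p = f(p) \leqslant n$.

\begin{coro}\label{criterion}
Suppose that $E/F$ is unramified above $2$. Then {\rm (c)} holds if and only if $f(p) \leqslant 22-2n$ for all odd $p$.
\end{coro}

\begin{proof}
In this case $\ell_2 = 0$.
\end{proof}

\begin{coro}\label{14}
If $2n \leqslant 14$, then {\rm (a)} and {\rm (c)} are equivalent to $\ell_2 \leqslant 22-2n$. This holds if $2n \leqslant 10$, or if $E/F$ is unramified above $2$.
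\end{coro}

\begin{proof}
For odd $p$, we have $\ell_p \leqslant n \leqslant 7 < r$. If $2n \leqslant 10$, then $\ell_2 \leqslant 2n < r$, and in the unramified case $\ell_2 = 0$.
\end{proof}

\begin{coro}\label{cyclotomic}
If $E$ is cyclotomic, then {\rm (c)} holds.
\end{coro}

\begin{proof}
Write $O_E = \Z[\zeta] = O_F[\zeta]$, with $\zeta$ a root of unity. Then $\fd = (\zeta - \overline \zeta) = (\zeta^2 - 1)$. The group $O_E/\fd$ is thus generated by $1$ and $\zeta$, and $r \geqslant 2$.
\end{proof}

The condition at $2$ in Corollary \ref{14} cannot be removed.

\begin{example}\label{counterexample}
Let $F$ be totally real of odd discriminant and of degree $n \geqslant 6$, and let $E = F(i)$. The discriminants of $F$ and $\Q(i)$ are coprime, so $O_E = O_F[i]$ and $\fd = 2O_E$. Hence $\ell_2 = 2n > 22-2n$, and no $K3$ surface has CM by $O_E$.

\medskip
This can also be checked directly. Suppose that $X$ has CM by $O_E$, and let $x \in T_X$ generate $T_X/2T_X$ over $O_E$. Let $c,c' \in O_F$. Since $2$ is unramified in $F$, we can write $cc' \equiv b^2 \pmod 2$ with $b \in O_F$. The element $icc'$ is skew-adjoint and $T_X$ is even, so
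$$(cx,ic'x) = 0, \qquad (icx,ic'x) = (cx,c'x) \equiv (bx,bx) \equiv 0 \pmod 2.$$
The form on $T_X$ is therefore divisible by $2$. The discriminant group then needs $2n$ generators, which is more than the rank of $S_X$.

\medskip
For instance, $F = \Q(\zeta_{13} + \zeta_{13}^{-1})$ gives a field $E$ of degree $12$, and the subfield of degree $7$ of $\Q(\zeta_{29})$ gives one of degree $14$.
\end{example}

\begin{remark}
Theorem 8.2 of \cite{B} assumes that $f(p) < 22-2n$ for all $p$, where $f(2)$ is the sum of the residual degrees of the dyadic primes of $E$ that ramify over $\Q$. In the example of degree $12$, the prime $2$ is inert in $F$, and it is the only prime that ramifies in $E/F$. Thus $f(2) = 6 < 10$, and the hypothesis is satisfied. The step that fails is the estimate $\ell(G) \leqslant f$ in the proof given there. Evenness forces a higher power of each ramified dyadic prime into the discriminant ideal, and the quotient by this power needs more generators than the residue field.
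\end{remark}

\section{$K3$ surfaces with a given determinant}\label{determinant section}

We end with Theorems 1 and 4 of \cite{B}. The {\it discriminant ideal} of $X$ is the ideal $\fb\fd$ attached to $T_X$ by Proposition \ref{even}. Its norm is $\det T_X$, so the next statement implies that finitely many surfaces share a discriminant ideal. The argument is essentially Valloni's (\cite{V23}, \S 3). We use the Torelli theorem, according to which two $K3$ surfaces with Hodge isometric lattices $H^2(-,\Z)$ are isomorphic (\cite{H}, Chapter 7).

\begin{theo}\label{finite}
For each integer $d$, only finitely many isomorphism classes of $K3$ surfaces $X$ have CM by $O_E$ and $\det T_X = d$.
\end{theo}

\begin{proof}
Write $T_X = (I,\alpha)$, with $I$ in a fixed set of representatives of the ideal classes of $E$. The norm of $\fb$ divides $d$, which leaves finitely many ideals $\alpha O_F$. Multiplying $\alpha$ by the square of a unit of $O_F$ does not change the isomorphism class of $(I,\alpha)$, and there are $2n$ lines $\C_{\tau}$. Hence there are finitely many possibilities for $T_X$ up to Hodge isometry. There are also finitely many for $S_X$, which has rank $r$ and determinant $\pm d$. Finally, $H^2(X,\Z)$ lies between $T_X \oplus S_X$ and its dual. The Torelli theorem completes the proof.
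\end{proof}

\begin{theo}\label{prime}
Let $E = \Q(\zeta_p)$ with $p \in \{3,5,7,11\}$. For each odd $a \geqslant 1$, there is exactly one isomorphism class of $K3$ surfaces $X_a$ with CM by $O_E$ and $\det T_{X_a} = p^a$. For fixed $p$, all the $X_a$ are isogenous.
\end{theo}

\begin{proof}
The field $E$ has class number one (\cite{W}, Chapter 11), so it contains the narrow Hilbert class field of $F$. Since $E/F$ ramifies above $p$, the narrow class number of $F$ is one. It follows that $D_F^{-1}$ has a generator $\alpha$ of $K3$ type. It also follows that the sign map $O_F^{\times}/O_F^{\times 2} \to \{\pm 1\}^n$ is surjective, hence bijective, so that totally positive units are squares.

The ideal $\fd$ is the unique prime $P$ of $E$ above $p$, and it has norm $p$. By Proposition \ref{even}, the lattice $T^{(a)} = (P^{(a-1)/2},\alpha)$ is even of determinant $p^a$. As $k < 0$, Propositions \ref{embedding} and \ref{dictionary} (ii) give surfaces $X_a$ with these transcendental lattices. They are isogenous, since $\alpha$ does not depend on $a$.

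Let $X$ have CM by $O_E$ and $\det T_X = p^a$. Since $E/\Q$ is Galois, we can normalize the action of $E$ so that $H^{2,0}(X) = \C\omega$. Since the class number is one, $T_X = (P^{(a-1)/2},\alpha')$ for some $\alpha'$, necessarily of $K3$ type. The discriminant ideal is $P^a$, so $\alpha'$ generates $D_F^{-1}$. Thus $\alpha'/\alpha$ is a totally positive unit, hence a square, and $T_X$ is Hodge isometric to $T^{(a)}$. An even lattice of signature $(2,2n-2)$ with $2n \leqslant 10$ has only one primitive embedding into $\Lambda$ up to isometries of $\Lambda$ (\cite{N}, Theorem 1.14.4). The Hodge isometry therefore extends to $H^2$, and $X \simeq X_a$ by the Torelli theorem.
\end{proof}

\end{document}
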